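\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\FT}{\mathrm{FT}}
\newcommand{\SSt}{\mathrm{S1}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\Bk}{B^{\uparrow k}}
\newcommand{\cell}[3]{\draw[fill=#3] (#1,#2) +(-0.5,-0.5) rectangle +(0.5,0.5);}
\newcommand{\gadget}{%
  \foreach \x in {-3,...,6} {\cell{\x}{0}{gray!30}}
  \foreach \y in {1,2} {\cell{-1}{\y}{white}\cell{1}{\y}{white}}
  \foreach \y in {-1,-2} {\cell{0}{\y}{white}\cell{4}{\y}{white}}}

\title{Short Proofs for Draining and Filling Polyominoes\\ under Global Control}
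\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a tilt model, a single command moves all particles on a grid board in the same direction.
Fekete, Kramer, Reinhardt, Rieck, and Scheffer (ICALP 2025) proved that a board can be filled by single steps exactly if it can be drained by full tilts, that finding the fewest obstacles that make a thin polyomino drainable is $\NP$-hard, and that this number can be approximated within a factor of $4$ or $6$ on scaled boards.
We give simpler, self-contained proofs of all three results.
They use (1) one invariant, (2) one vertex gadget, and (3) one arborescence on the row and column segments of the board.
The new proofs also rule out an approximation scheme for thin polyominoes, unless $\mathsf{P}=\NP$, and improve the running time of the approximation.
\end{abstract}

\section{Introduction}\label{sec:intro}

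Particles that are too small to be steered one by one can still be moved together, by gravity or by a magnetic field.
Tilt models describe this situation on a grid.
A command names a direction, and every particle follows it, either for one unit (the \emph{single step model}) or for as long as it can (the \emph{full tilt model}).

Two basic tasks are to empty a full board through given sinks and to fill an empty board from given sources.
Neither is always possible, since a sliding particle may overshoot every junction that leads to its destination.
An obstacle can stop it at the right place, but may also cut off the routes of other particles.
Fekete et al.~\cite{FKRRS} determined how the two tasks are related and studied how many obstacles they require.
This paper gives shorter routes to their main results.

\subsection{Our Contributions}

We reprove the results listed as main contributions in~\cite{FKRRS}, with no additional hypotheses and without using any lemma from that paper.

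\begin{enumerate}
\item[(1)] For the comparison of models, we show the following.
  \begin{enumerate}
  \item[(1.1)] Filling by single steps is equivalent to draining by full tilts (Corollary~\ref{cor:fill}).
  \item[(1.2)] The equivalence extends to every model with a tilt-compatible dual (Theorem~\ref{thm:models}).
  \end{enumerate}
  Both follow from the short proof of Theorem~\ref{thm:trap}. Monotonicity, minimal configurations, and simulation between models are not needed.
\item[(2)] For the placement of obstacles, we show the following.
  \begin{enumerate}
  \item[(2.1)] The problem is $\NP$-hard for thin polyominoes with a single sink (Theorem~\ref{thm:hard}).
  The reduction in~\cite{FKRRS} uses two variable gadgets and two clause gadgets.
  Ours starts from \textsc{Vertex Cover}, and its only gadget is a row of ten pixels.
  It gives an exact formula for the optimum, and hence hardness of approximation.
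  \item[(2.2)] On $k$-scaled boards there is a $4$-approximation for $k=3$ and a $6$-approximation for $k>3$ (Theorem~\ref{thm:approx}).
  The algorithm in~\cite{FKRRS} computes an arborescence on pixels, and exchange arguments are needed to show that the resulting obstacles do not interfere.
  We compute an arborescence on segments.
  Each segment has one outgoing arc, so \emph{every} arborescence yields a solution.
  \end{enumerate}
\end{enumerate}

Sections~\ref{sec:drain} and~\ref{sec:obstacles} treat draining by full tilts, and Section~\ref{sec:models} transfers the results to filling and to other models.

\subsection{Related Work}

Aloupis et al.~\cite{Aloupis} studied how to drain a polygon by rotating it.
The algorithmic study of tilt models on grids goes back to Becker et al.~\cite{Becker}.
Deciding whether full tilts can bring some particle to a given position is $\mathsf{PSPACE}$-complete~\cite{Balanza}.
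Recent work treats the gathering of particles~\cite{Automata} and extends $\mathsf{PSPACE}$-completeness to boards without holes~\cite{Simple}.
We know of no later proof of the results considered here.

The closest work is~\cite{FKRRS}, and we keep several of its ideas.
The criterion of Theorem~\ref{thm:trap} is stated there, as are dual models, conditions (T1) and (T2) below, and the observation that a free pixel under single steps behaves like a particle under full tilts.
(A precursor of this duality is attributed there to Caballero et al.~\cite{Caballero}.)
Also from~\cite{FKRRS} are the use of a dead-ended corridor to force an obstacle, the plan of placing turn gadgets along a minimum arborescence, the charging of two arcs to each obstacle, and the restriction to segments at corners and sinks.
What is new is the reduction, the choice of the graph, and the shorter arguments that these allow.

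Problems for a single sliding agent have been studied by Tejada~\cite{Tejada}, and by Dorbec et al.~\cite{Dorbec}, who place few blocks so that the agent can visit an entire grid.
Passing from positions to segments is a familiar device for such puzzles, and we claim no novelty for it.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of~\cite{FKRRS}.
A \emph{board} $B=(V,E)$ is a finite subgraph of the integer grid.
Its vertices are \emph{pixels}, drawn as unit squares, and its components are \emph{regions}.
A \emph{polyomino} is a connected induced subgraph of the grid; it is \emph{thin} if it contains no $2\times2$ square.

A \emph{row segment} is a maximal horizontal path of $B$, and a \emph{column segment} is a maximal vertical path; either may be a single pixel.
Each pixel $p$ lies on one segment of each kind.
We write $p^\ell,p^r$ for the left and right end of its row segment, and $p^d,p^u$ for the lower and upper end of its column segment.
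We write $p\to q$ if $q$ is one of these four pixels, and say that $p$ \emph{reaches} $q$ if a possibly empty chain of such steps leads from $p$ to $q$.

A \emph{configuration} is a set $C\subseteq V$ of occupied pixels.
A \emph{move} maps configurations to configurations, and a \emph{model} is a set of moves.
The full tilt model $\FT$ has four moves.
Its left move packs the particles of each row segment against the left end of that segment, and the others are symmetric.
A lone particle therefore follows the relation~$\to$.

Fix a set $S\subseteq V$.
The board is \emph{drainable} to $S$ in a model $M$ if $V$ can be turned into $\varnothing$ by moves of $M$ and removals $C\mapsto C\setminus\{s\}$ at \emph{sinks} $s\in S$.
It is \emph{fillable} from $S$ if $\varnothing$ can be turned into $V$ by moves of $M$ and insertions $C\mapsto C\cup\{s\}$ at \emph{sources} $s\in S$.
If no model is named, we mean $\FT$.
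A \emph{trap} is a nonempty set of pixels that contains no sink and is closed under~$\to$.

\section{Traps and Drainability}\label{sec:drain}

\begin{theorem}\label{thm:trap}
The following are equivalent: (a) $B$ is drainable to $S$; (b) there is no trap; (c)~every pixel reaches a sink.
\end{theorem}

\begin{proof}
We use only three evident properties of the model $M=\FT$.
For every configuration $C$ and every $p\in C$:
\begin{enumerate}
\item[(T0)] $|m(C)|\le|C|$ for all $m\in M$;
\item[(T1)] $m(C)$ meets $\{p,p^\ell,p^r,p^d,p^u\}$ for all $m\in M$;
\item[(T2)] if $p\to q$, then $q\in m(C)$ for some $m\in M$.
\end{enumerate}
By (T1), a trap that contains a particle will always contain one, so (a) implies (b).
The pixels reached from a given pixel form a closed set, so (b) implies (c).
Now assume (c) and take any occupied pixel.
Applying (T2) along its chain to a sink makes that sink occupied, and we remove the particle there.
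By (T0), the number of particles has dropped.
Repeating this gives (a).
\end{proof}

\section{Draining with Few Obstacles}\label{sec:obstacles}

Placing an \emph{obstacle} means deleting a pixel.
A set $O$ of obstacles is a \emph{solution} if $B-O$ is drainable to $S\setminus O$.
The \textsc{Maximum Tilt Draining Problem}~\cite{FKRRS} asks for a solution with the fewest obstacles.

\subsection{Hardness for Thin Polyominoes}

We reduce from \textsc{Vertex Cover} in $3$-regular graphs.
This problem is $\NP$-hard~\cite{Mohar}, and it has no polynomial-time approximation scheme unless $\mathsf{P}=\NP$~\cite{AK,CC}.

Each vertex becomes a row with two dead ends, and each edge becomes a corridor between two such rows.
Two obstacles open a row towards the sink, which also drains its three corridors.
One obstacle can only open the row towards its corridors, and each of them must then be drained from elsewhere.
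The rows with two obstacles will form a vertex cover.

\begin{theorem}\label{thm:hard}
It is $\NP$-hard to decide whether a thin polyomino with a single sink can be made drainable with a given number of obstacles.
Unless $\mathsf{P}=\NP$, the minimum number of obstacles has no polynomial-time approximation scheme.
\end{theorem}

\paragraph*{The Construction}
Let $G$ be a $3$-regular graph with vertices $1,\dots,N$ and edges numbered $1,\dots,3N/2$.
For a vertex $v$ with incident edges $a<b<c$, the \emph{bar} of $v$ is the row of ten pixels
\[
(12v+i,\;4a+2),\qquad -3\le i\le 6.
\]
We call $i$ the \emph{position} on the bar.
Four columns start on the bar, see Figure~\ref{fig:gadget}(a):
\begin{itemize}
\item at position $0$, the \emph{leg} of $a$, going down to height $4a$;
\item at positions $-1$ and $1$, the \emph{legs} of $b$ and $c$, going up to heights $4b$ and $4c$, respectively;
\item at position $4$, the \emph{outlet}, going down to height $0$.
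\end{itemize}
For each edge $e$, a row at height $4e$ joins the two legs of $e$.
This row and the two legs form a path between two bars, the \emph{wire} of $e$.
Finally, the \emph{collector} is the row from $(0,0)$ to $(12N+4,0)$, and the sink is $(0,0)$.
Let $P_G$ be the union of these rows and columns.
It is connected and has $\BigO(N^2)$ pixels.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.38,font=\scriptsize]
\begin{scope}
  \gadget
  \node at (0,0) {$0$}; \node at (1,0) {$1$}; \node at (4,0) {$4$}; \node at (6,0) {$6$};
  \node at (-1,3.1) {$b$}; \node at (1,3.1) {$c$};
  \node at (0,-3.1) {$a$}; \node at (4,-3.1) {outlet};
  \node at (1.5,-4.6) {(a)};
\end{scope}
\begin{scope}[shift={(13,0)}]
  \gadget
  \cell{5}{0}{black}\cell{6}{0}{black}
  \node at (1.5,-4.6) {(b)};
\end{scope}
\begin{scope}[shift={(26,0)}]
  \gadget
  \cell{0}{0}{black}
  \node at (1.5,-4.6) {(c)};
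\end{scope}
\end{tikzpicture}
\caption{(a) A bar (gray) with the beginnings of its legs and its outlet. (b) A vertex in the cover: the bar now ends on the outlet. (c) A vertex outside the cover: the three wires are separated.}
\label{fig:gadget}
\end{figure}

A wire may cross other wires and outlets.
Call a pixel of a wire \emph{private} if it is neither such a crossing nor one of the two ends of the wire.

\begin{observation}\label{obs:layout}
$P_G$ is thin, and its segments with more than one pixel are the rows and columns listed above.
A private pixel lies on no bar, no outlet, and no other wire.
The bends of a wire are private, and so are the neighbors along the wire of its crossings and ends.
\end{observation}

\begin{proof}
All rows have even heights.
The columns have distinct $x$-coordinates and end at even heights.
Two columns have consecutive $x$-coordinates only if they are the downward leg and an upward leg of one bar, and then the height of that bar is the only one they share.
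So no two pixels of odd height lie side by side, and $P_G$ is thin.

Bars have heights $2$ modulo $4$, and each bar, with its four columns, occupies its own range of $x$-coordinates, separated from the others by gaps.
The remaining rows have distinct heights divisible by $4$.
Hence the only contacts are the prescribed junctions and proper crossings of the row of an edge with a column.
The vertical neighbors of a crossing or an end have odd height, so they lie on no row.
The horizontal neighbors of a crossing lie on no column, since consecutive columns share no height divisible by $4$.
\end{proof}

\begin{lemma}\label{lem:bar}
Every solution has an obstacle on every bar.
If a bar has only one, it is at position~$0$.
\end{lemma}

\begin{proof}
Suppose that a bar has at most one obstacle.
Each remaining piece of the bar needs an end on a column, since otherwise its ends form a trap.
The columns start at positions $-1$, $0$, $1$, and $4$.
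This excludes an intact bar and an obstacle at position $-3$ or $6$.
An obstacle at any other position $i$ requires columns at both $i-1$ and $i+1$, and so $i=0$.
\end{proof}

\begin{lemma}\label{lem:wire}
If a solution has only one obstacle on each of the two bars of a wire, then it has an obstacle on a private pixel of that wire.
\end{lemma}

\begin{proof}
Suppose not.
By Lemma~\ref{lem:bar}, both bars are split at position $0$.
Each end of the wire is thus either an obstacle or an end of a half bar, see Figure~\ref{fig:gadget}(c).
Let $T$ consist of the private pixels of the wire and both ends of each half bar on which the wire ends.
A particle in $T$ can move only along these half bars or along the wire.
On a half bar, it stops at an end.
On the wire, it stops at a bend, at an end of a half bar, or next to an obstacle on a crossing or an end of the wire.
By Observation~\ref{obs:layout}, all these pixels belong to $T$.
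So $T$ is a trap, contradicting Theorem~\ref{thm:trap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\tau$ be the size of a minimum vertex cover of $G$.
We show that the optimum for $P_G$ is exactly $N+\tau$.

\begin{claim}
A vertex cover $W$ yields a solution with $N+|W|$ obstacles.
\end{claim}

On the bar of $v$, block positions $5$ and $6$ if $v\in W$, and position $0$ otherwise.
Say that a segment of the remaining board \emph{drains} if all its pixels reach the sink.
This holds as soon as one of its ends is the sink or lies on a segment that drains.
Thus the following drain in turn: the collector; the outlets; the bars of $W$, which now end on their outlets; the three segments of each wire, starting from a bar of $W$; and the halves of the other bars, which end on legs.
These cover the board, so Theorem~\ref{thm:trap} applies.

\begin{claim}\label{cl:sound}
A solution $O$ yields a vertex cover of size at most $|O|-N$.
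\end{claim}

Set aside one obstacle from each bar, using Lemma~\ref{lem:bar}.
Choose all vertices whose bars have a further obstacle, and then one endpoint of each edge that is still uncovered.
By Lemma~\ref{lem:wire}, each such edge has an obstacle on a private pixel.
So every choice is paid for by a different one of the remaining $|O|-N$ obstacles.

\medskip
The two claims prove $\NP$-hardness.
Moreover, $\tau\ge N/2$, since each vertex covers three of the $3N/2$ edges.
Claim~\ref{cl:sound} therefore turns a solution of size at most $(1+\varepsilon)(N+\tau)$ into a vertex cover of size at most $(1+3\varepsilon)\tau$.
\end{proof}

\subsection{Approximation for Scaled Boards}

The \emph{$k$-scaled board} $\Bk$ arises by subdividing each pixel of $B$ into $k\times k$ \emph{sub-pixels}.
A sub-pixel has \emph{offsets} $(x,y)\in\{1,\dots,k\}^2$, counted from the lower left of its pixel.
Obstacles are now placed on sub-pixels, and all sub-pixels of a sink are sinks.
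(The proof of Theorem~\ref{thm:trap} is unaffected if these are emptied simultaneously.)
As in~\cite{FKRRS}, we assume that every region contains a sink; any other region has to be deleted entirely.
Throughout this subsection, \emph{pixel} and \emph{segment} refer to the unscaled board $B$.

The board is given by its boundary.
A \emph{wall} is a side of a pixel across which $B$ has no edge.
A \emph{corner} is a grid point that touches a wall, unless it touches exactly two walls and these are collinear.
A segment is \emph{essential} if it contains a sink or a pixel touching a corner.
Let $n$ be the number of corners plus the number of sinks, and let $K\in\BigO(n^2)$ be the number of pixels that lie on two essential segments.

\begin{theorem}\label{thm:approx}
For $k\ge3$, a solution for $\Bk$ can be computed in $\BigO(n\log n+K)$ time and $\BigO(n+K)$ space whose size is at most $4$ times the optimum if $k=3$, and at most $6$ times the optimum if $k>3$.
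\end{theorem}

The pixels counted by $K$ are vertices of the large tilt graph of~\cite{FKRRS}, so this is within the time bound $\BigO((n+K)\log n)$ obtained there.

\paragraph*{The Segment Graph}
The vertices of the directed graph $H$ are the segments of $B$ and a root~$\rho$.
For each segment $A$ and each pixel $p\in A$ there is an arc $(A,p)$ leaving $A$.
It leads to $\rho$ if $p$ is a sink, and to the other segment through $p$ otherwise.
Its weight is $0$ if $p$ is an end of $A$, and $1$ otherwise.
An \emph{arborescence} selects one arc $(A,t(A))$ for each segment $A$ such that the selected arcs lead from every segment to $\rho$.
One exists because every region contains a sink.

Put $L=\{1,3,k\}$.
This set has two elements if $k=3$ and three if $k>3$, and $2\notin L$.
For each selected arc $(A,t(A))$ of weight $1$, we place a \emph{turn gadget} in the pixel $t(A)$.
It consists of the obstacles at offsets
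\[
\{2\}\times L\quad\text{if $A$ is a row segment,}\qquad\qquad L\times\{2\}\quad\text{if $A$ is a column segment.}
\]
We call these \emph{row gadgets} and \emph{column gadgets}.

\begin{lemma}\label{lem:upper}
The turn gadgets of any arborescence form a solution for $\Bk$.
\end{lemma}

\begin{proof}
We lead a lone particle from an arbitrary sub-pixel to a sink.
Say that it is \emph{on a lane} of a row segment if it is in that segment with $y$-offset in $L$, and likewise for a column segment with $x$-offset in $L$.

First we reach a lane.
We may assume that the starting pixel is not a sink.
Then it does not hold two gadgets, because their arcs would form a cycle.
By symmetry, suppose that it holds no column gadget, and move left.
A wall stops the particle at $x$-offset $1$, and a row gadget stops it at $x$-offset $3$.
A column gadget blocks it at offset $(k,2)$, before it can enter the pixel of that gadget, so it again stops at $x$-offset $1$.
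It is now on a lane of a column segment.

Next, let the particle be on a lane of a segment $A$, say a row segment.
Column gadgets have $y$-offset $2$, so the only possible obstacle on its line belongs to the gadget of $A$.
If $A$ has a gadget, move towards this obstacle; the particle stops in $t(A)$ at $x$-offset $1$ or $3$.
Otherwise $t(A)$ is an end of $A$; moving to that end stops the particle in $t(A)$ at $x$-offset $1$ or $k$.
In both cases it is in a sink or on a lane of the next segment of the arborescence.
Repeating this brings it to a sink, and Theorem~\ref{thm:trap} applies.
\end{proof}

\begin{lemma}\label{lem:lower}
If $O$ is a solution for $\Bk$, then $H$ has an arborescence of weight at most $2|O|$.
\end{lemma}

\begin{proof}
Call a segment \emph{hit} if one of its pixels contains an obstacle; at most $2|O|$ segments are hit.
Let $H'$ consist of the arcs of weight $0$ and all arcs leaving hit segments.
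An arborescence in $H'$ pays at most $1$ per hit segment and nothing else.
So it suffices to show that the set $X$ of segments with no path to $\rho$ in $H'$ is empty.

Let $T$ be the set of unblocked sub-pixels of those pixels that are not sinks and have both segments in $X$.
A particle in $T$ moves along some $A\in X$ and stops in a pixel $q$, which is an end of $A$ unless $A$ is hit.
Thus $(A,q)$ is an arc of $H'$, its head lies in $X$, and the particle is still in $T$.
Since there is no trap, $T$ is empty.
Hence every $A\in X$ is hit, as otherwise the sub-pixels of its ends would belong to $T$.
But then no arc of $H$ leaves $X$.
Every segment has a path to $\rho$ in $H$, so $X$ is empty.
\end{proof}

By these two lemmas, a minimum-weight arborescence gives a $2|L|$-approximation, in time polynomial in the number of pixels.

\paragraph*{Working from the Boundary}
It remains to bound the running time in terms of $n$.
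Let $H_0$ be the subgraph of $H$ induced by $\rho$ and the essential segments.

\begin{lemma}\label{lem:essential}
$H_0$ has an arborescence, and every minimum-weight arborescence of $H_0$ extends by arcs of weight $0$ to a minimum-weight arborescence of $H$.
\end{lemma}

\begin{proof}
Let $A$ be an inessential row segment.
Walls pass straight through the grid points of its upper side.
So the two walls at the ends of $A$ continue upwards, and no other wall touches this side: a horizontal one would run into these two, and a vertical one would run into $A$.
The same holds for the lower side.
Hence
\begin{quote}
$(*)$\quad no pixel of $A$ is an end of its column segment, and $A+(0,1)$ is a row segment.
\end{quote}
The symmetric statement holds for column segments and the shift $(1,0)$.
In particular, every arc of weight $0$ leads into $H_0$, so arborescences of $H_0$ extend to $H$ at no cost.

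For the converse, let $A^\dagger$ be the first essential segment obtained by shifting $A$ zero or more times, upwards for rows and rightwards for columns.
Given a pixel $p$, shift it up while its row segment is inessential, and then right while its column segment is inessential.
By $(*)$, each step shifts one of its segments, keeps the other, and preserves the property of being an end of either.
Sinks do not move.
If $p^\dagger$ is the final pixel, then $(A^\dagger,p^\dagger)$ is thus an arc of $H_0$ that weighs no more than $(A,p)$.
It leads to $\rho$ or, if $(A,p)$ leads to a segment $A'$, possibly to $(A')^\dagger$ instead.
The images of the arcs of an arborescence of $H$ therefore connect every essential segment to $\rho$, and contain an arborescence of $H_0$ of no greater weight.
\end{proof}

\begin{algorithm}[htb]
\KwIn{The boundary of $B$, a set $S$ of sinks meeting every region, and $k\ge3$.}
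\KwOut{A solution for $\Bk$.}
Construct $H_0$.\;
Find a minimum-weight arborescence of $H_0$.\;
\KwRet{the turn gadgets of its arcs of weight $1$}\;
\caption{Placing obstacles on a scaled board.}\label{alg:approx}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
By Lemmas~\ref{lem:upper} and~\ref{lem:essential}, Algorithm~\ref{alg:approx} returns a solution with $|L|w$ obstacles, where $w$ is the minimum weight of an arborescence of $H$.
By Lemma~\ref{lem:lower}, $w$ is at most twice the optimum.
This gives the ratio $2|L|$, which is $4$ for $k=3$ and $6$ for $k>3$.

The graph $H_0$ has $\BigO(n)$ vertices and $2K$ arcs.
Its segments are found in $\BigO(n\log n)$ time by axis-parallel ray shooting~\cite{ST}, and their intersections in $\BigO(n\log n+K)$ time by a sweep~\cite{BO}.
A minimum-weight arborescence of a graph with $\nu$ vertices and $\mu$ arcs can be found in $\BigO(\nu\log\nu+\mu)$ time~\cite{GGST}.
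All steps use $\BigO(n+K)$ space.
\end{proof}

\section{Filling and Other Models}\label{sec:models}

The single step model $\SSt$ has one move for each direction.
Its left move fixes the particles that are packed against the left end of their row segment and shifts all others left by one pixel.
The \emph{interval extensions} $\FT_{\mathrm I}$ and $\SSt_{\mathrm I}$ apply a horizontal move only to the rows in a chosen interval, or a vertical move only to the columns in a chosen interval.

The \emph{dual} of a move $m$ is $\overline m(C)=V\setminus m(V\setminus C)$; it describes what $m$ does to the free pixels.
The dual $\overline M$ of a model consists of the duals of its moves.
The \emph{tilt-compatible} models of~\cite{FKRRS} are those that satisfy (T1) and (T2), preserve the number of particles, and are monotone under inclusion.
In particular they satisfy (T0)--(T2), so the next theorem covers them.

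\begin{theorem}\label{thm:models}
If $M$ satisfies (T0)--(T2), then a board is drainable to $S$ in $M$ exactly if it is drainable to $S$ in $\FT$.
If $\overline M$ satisfies (T0)--(T2), then a board is fillable from $S$ in $M$ exactly if it is drainable to $S$ in $\FT$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:trap} uses only (T0)--(T2), and traps do not depend on the model.
This gives the first statement.
Taking complements exchanges $\varnothing$ with $V$, sources with sinks, and $M$ with $\overline M$, which gives the second.
\end{proof}

\begin{corollary}\label{cor:fill}
In each of $\SSt$, $\SSt_{\mathrm I}$, $\FT$, and $\FT_{\mathrm I}$, a board is fillable from $S$ exactly if it is drainable to $S$ in $\FT$.
\end{corollary}

\begin{proof}
All four models preserve the number of free pixels, so their duals satisfy (T0).
Let $p$ be free.
A left move that acts on the row segment of $p$ leaves $p^r$ free, because that segment is not full.
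A left move that does not act on it leaves $p$ free.
Each model has a left move of the first kind, and the other directions are symmetric.
So the duals satisfy (T1) and (T2).
\end{proof}

Consequently, Theorems~\ref{thm:hard} and~\ref{thm:approx} also hold for making a board fillable in any of these four models.

\section{Conclusions and Open Questions}

All three results come down to the fact that a board is drainable unless it has a trap.
This fact is insensitive to the model, it forces the obstacles in the reduction, and it gives the lower bound for the approximation.

Our reduction relies on corridors of width one, and our turn gadgets need an unblocked offset on each side of offset~$2$.
Two questions raised in~\cite{FKRRS} are therefore not answered here: whether the problem is $\NP$-hard on scaled boards, and whether the approximation extends to $k=2$.

\end{document}
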